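\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\gl}{\mathfrak{gl}_{1|1}}
\newcommand{\ct}{\widetilde{\mathrm{CT}}}
\newcommand{\T}{\mathcal T}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathsf E}
\newcommand{\FF}{\mathsf F}
\newcommand{\dt}{\mathbin{\widetilde\otimes}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Tangle Floer homology and quantum $\gl$ by way of determinants}
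\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis, Petkova and V\'ertesi proved that tangle Floer homology categorifies the Reshetikhin--Turaev functor of $U_q(\gl)$. We give a new proof. The Euler characteristic of each half of an elementary tangle is a matrix of minors, and Jacobi's identity turns the product of the two halves into the Reshetikhin--Turaev map. We also prove their relations for the bimodules lifting $E$ and $F$, without holomorphic curves or the invariance theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two faces of the Alexander polynomial}

The Alexander polynomial is a determinant. It is also the Reshetikhin--Turaev invariant of the vector representation $V$ of $U_q(\gl)$. For braids the two descriptions meet in an observation of Kauffman and Saleur \cite{KS}: up to normalization, $V^{\otimes n}$ is the exterior algebra of the Burau representation.

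Knot Floer homology sees the first description directly, since the signed count of generators of a grid diagram is a determinant \cite{MOST}. To see the second, one has to cut the knot into tangles. Petkova and V\'ertesi \cite{PV} did so, attaching a dg algebra $A(P)$ to a sign sequence $P$ and a type $\mathit{DA}$ bimodule $\ct(\TT)$ to a decomposed tangle $\TT$. Ellis, Petkova and V\'ertesi \cite{EPV} then recovered the Reshetikhin--Turaev functor from these objects. Our aim is to derive their result from the determinant.

\subsection{Cutting corners}

Write $[n]=\{0,\dots,n\}$. The representation $V_P\otimes L(\lambda_P)$, its basis $\{\ell_I\}_{I\subseteq[n]}$ and the Reshetikhin--Turaev map $Q(\T)$ are recalled in Section~\ref{sec:prelim}. The idempotents $e_s$, the size $|\TT|$ and the bimodules $\EE,\FF$ are recalled in Section~\ref{sec:floer}. Here are the theorems of \cite{EPV}.

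\begin{thmA}
For $P\in\{\pm1\}^n$, the Grothendieck group of the compact derived category of $A(P)$ is free over $\Z[q^{\pm1}]$ on the classes $[A(P)e_s]$, $s\subseteq[n]$. Thus $[A(P)e_s]\mapsto\ell_{[n]\setminus s}$ identifies $K_0(A(P))\otimes\C(q)$ with $V_P\otimes L(\lambda_P)$. For every decomposition $\TT$ of an $(m,n)$-tangle $\T$,
\begin{equation}\label{eq:main}
[\ct(\TT)\boxtimes-]=q^{(m-n)/2}(1-q^{-2})^{|\TT|}\;Q(\T)\otimes\id_{L(\lambda_P)},
\end{equation}
where $P$ is the sign sequence at the right end of $\T$.
\end{thmA}

The proof in \cite{EPV} tabulates the answer for the smallest elementary tangles by listing generators, and then adds strands one at a time with a cancellation argument. We list no generators and treat any number of strands at once. A generator is a pair of partial bijections, and its contribution is the product of their signs with one factor for each strand. The sum is therefore a product of two matrices of minors. For a crossing, Jacobi's identity shows that this product is a scalar times $\Lambda(O_0O_1^{-1})$, where $O_0$ and $O_1$ are explicit matrices differing in one row, and $O_0O_1^{-1}$ is the Burau matrix. Cups and caps amount to deleting one column and repeating another.

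In one place we say more than \cite{EPV}. The computation of $K_0$ there treats finite bounded type $D$ structures, whereas a compact module is a priori only a direct summand of one. Proposition~\ref{prop:K0} covers the summands as well.

\begin{thmB}
The dg bimodules $\EE=\EE(P)$ and $\FF=\FF(P)$ over $A=A(P)$ act on $K_0(A)$ as $E,F\in U_q(\gl)$. We have $\EE\dt_A\EE\simeq0\simeq\FF\dt_A\FF$, and a distinguished triangle of bimodules
\[
\EE\dt_A\FF\longrightarrow A\longrightarrow\FF\dt_A\EE\longrightarrow(\EE\dt_A\FF)[1].
\]
If $\TT$ has sign sequences $P^0$ on the left and $P^1$ on the right, then as type $\mathit{AA}$ bimodules
\[
\EE(P^0)\boxtimes\ct(\TT)\simeq A(P^0)\boxtimes\ct(\TT)\dt_{A(P^1)}\EE(P^1),
\]
and likewise for $\FF$.
\end{thmB}

In \cite{EPV} the triangle and the commutation relations come from handle slides of bordered Heegaard diagrams, together with invariance results from \cite{PV}. Here the triangle is a short exact sequence, and the commutation relations follow by moving one extra point across the diagram.

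Several ingredients have precedents. Determinants and exterior algebras describe the decategorification of bordered Floer homology in work of Petkova \cite{Pet}, Hom--Lidman--Watson \cite{HLW} and Manion--Rutter \cite{MRu}. Closest in spirit is Boninger \cite{Bon}, who recovers the $U_q(\gl)$ braid representation from another tangle Floer theory through minors of the Burau matrix; that paper does not treat cups, caps or Grothendieck groups. For the bordered theory of Ozsv\'ath and Szab\'o, see Manion \cite{Man} and Chang--Manion \cite{CM}. Extra strands at the boundary, and the acyclicity of two adjacent ones, come from \cite{Kho,DM,MR} and appear in \cite{EPV}. The modules in Proposition~\ref{prop:K0} imitate Webster's standard modules \cite{Web}, and the rectangle counts of Subsection~\ref{ssec:EF} follow \cite{MOST,PV}.

\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:floer} contain definitions, which are all that we take from \cite{EPV}. Theorem~A is proved in Subsections~\ref{ssec:K0} and~\ref{ssec:action}, which can be read independently, and Theorem~B in Subsection~\ref{ssec:EF}.

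\section{Preliminaries}\label{sec:prelim}

\subsection{Dg modules and Grothendieck groups}

Dg algebras and modules are over $\Ft$. They are bigraded by pairs $(h,k)$, where $h$ is the Maslov grading and $k$ is twice the Alexander grading. Differentials have degree $(-1,0)$. The shift $\sh{h,k}$ raises degrees by $(h,k)$, so the suspension is $[1]=\sh{1,0}$. For $x$ of degree $(h,k)$ put $\chi(x)=(-1)^hq^k$. We write $\dt$ for the derived tensor product and $\Hom^*$ for the homology of the derived Hom complex. Quasi-isomorphic dg bimodules are homotopy equivalent as type $\mathit{AA}$ bimodules \cite[Section 2.4]{LOT}.

The compact derived category $\mathcal D_c(A)$ is the thick subcategory generated by the shifts of $A$ \cite[Section 5]{Kel}. Its Grothendieck group is $K_0(A)$, on which $q$ acts by $\sh{0,1}$. If $A$ is finite dimensional, then so is $\Hom^*$ between compact modules, and $\mathcal D_c(A)$ is Krull--Schmidt. We use one general fact about such categories.

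\begin{theorem}[{\cite[Theorem 2.27]{AI}}]\label{thm:silting}
Let $\mathcal S$ be a full subcategory, closed under finite sums and summands, of a Krull--Schmidt triangulated category $\mathcal D$. Suppose that $\mathcal S$ generates $\mathcal D$ as a thick subcategory and that $\Hom(\mathcal S,\mathcal S[r])=0$ for $r>0$. Then the indecomposable objects of $\mathcal S$ form a basis of $K_0(\mathcal D)$.
\end{theorem}

\subsection{Quantum $\gl$ and exterior algebras}\label{ssec:rep}

We use the conventions of \cite{Sar} as adopted in \cite{EPV}. For a sign $a$ put
\[
z_a=aq^{-a},\qquad \delta=1-q^{-2};\qquad\text{then}\quad z_+z_-=-1,\quad z_++z_-=-q\delta .
\]
For $P\in\{\pm1\}^n$ let $V_P=V_{P_1}\otimes\dots\otimes V_{P_n}$, with $V_+=V$ and $V_-=V^*$. Set $P_{n+1}=1-\sum_{r\le n}P_r$, and let $L(\lambda_P)$ be the two-dimensional module of \cite{EPV}, on which the central element $K$ acts by $q^{P_{n+1}}$. The same $L(\lambda_P)$ is used at both ends of a tangle.

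Each factor has a standard basis $v_0,v_1$. Let $H_P$ have basis $u_1,\dots,u_{n+1}$ over $\C(q)$. We identify $V_P\otimes L(\lambda_P)$ with $\Lambda H_P$, matching the increasing wedge product $u_I$ with the tensor that has $v_1$ exactly in the positions $I$. Put $c_r=z_{P_1}\cdots z_{P_r}$ and $[p]_q=(q^p-q^{-p})/(q-q^{-1})$. Then $E$ is contraction with the functional $u_r\mapsto c_{r-1}^{-1}q^{P_r-1}$, and $F$ is left multiplication by
\[
\ell_F=\sum_{r=1}^{n+1}c_{r-1}^{-1}[P_r]_q\,u_r .
\]
Define $\ell_1,\dots,\ell_n$, and then $\ell_0$, by
\begin{equation}\label{eq:ell}
\ell_r=-P_ru_r+q^{-P_{r+1}}u_{r+1},\qquad \ell_F=\sum_{r=0}^nc_r\ell_r .
\end{equation}
We have $E\ell_r=0$ for $r\ge1$, and $E\ell_0=EF(1)=1$. Hence $\ell_0,\dots,\ell_n$ is a basis of $H_P$, as is $\ell_F,\ell_1,\dots,\ell_n$. The increasing wedge products $\ell_I$ form the basis in Theorem~A.

Tangles are read from right to left, and from now on $Q$ includes the factor $\id_{L(\lambda_P)}$. The functor $Q$ is determined by the following intertwiners, acting in positions $i,i+1$.
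\begin{itemize}
\item An \texttt e-crossing (the strand of higher slope is on top) with signs $(a,b)$ on the left and $(b,a)$ on the right acts by $\sigma\Lambda\beta$. Here $\sigma=z_a$ if $a=b$, and $\sigma=1$ otherwise. With primes marking the source,
\[
\beta u'_i=ab(1-q^{2b})u_i+z_a^{-1}u_{i+1},\qquad\beta u'_{i+1}=z_b^{-1}u_i,\qquad\beta u'_r=u_r\ \text{ otherwise}.
\]
The inverse tangle, an \texttt o-crossing, acts by the inverse map.
\item A cup inserts $q^{-1}(-a\,v_1\otimes v_0+q^a\,v_0\otimes v_1)\in V_a\otimes V_{-a}$.
\item A cap on $V_a\otimes V_{-a}$ sends $v_1\otimes v_0$ to $q^{a+1}$ and $v_0\otimes v_1$ to $aq$, and kills the other two basis vectors.
\end{itemize}

\section{Tangle Floer homology}\label{sec:floer}

\subsection{Pieces and algebras}

A \emph{piece} is a vertical strip, labelled even or odd, with finitely many points on each side and with oriented red strands running across it. A red strand has sign $+$ if it points to the right, and $-$ otherwise. A \emph{diagram} is a partial bijection from the left points to the right points, drawn with black strands so that no two strands cross twice. Its degree is the sum of the following contributions.
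\begin{center}
\begin{tabular}{lcc}
\toprule
&even piece&odd piece\\
\midrule
black crossing black&$(1,0)$&$(-1,0)$\\
black crossing red $+$&$(-1,-1)$&$(0,-1)$\\
black crossing red $-$&$(0,1)$&$(1,1)$\\
red $+$ crossing red $+$&$(1,1)$&$(0,1)$\\
red $-$ crossing red $-$&$(0,-1)$&$(-1,-1)$\\
each red $-$ strand (only in pieces of a tangle)&$(0,-1)$&$(-1,-1)$\\
\bottomrule
\end{tabular}
\end{center}
Pictures in which two strands cross twice are set to zero. Let $\partial_+$ be the sum of all resolutions of one black--black crossing. Diagrams in even pieces are multiplied by concatenation, the product being zero if the ends do not match. As in any strands algebra, this product is associative and $\partial_+$ satisfies the Leibniz rule.

The \emph{straight piece} for $P\in\{\pm1\}^n$ has the points $[n]$ on both sides, and a horizontal red strand of sign $P_r$ between the points $r-1$ and $r$. The diagrams in the even straight piece span the dg algebra $A=A(P)$. The identity of $s\subseteq[n]$ is the idempotent $e_s$.

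Add a point $*$ below $0$ on both sides, with no red strand between $*$ and $0$, and call the resulting dg algebra $\hat A$. Let $e=\sum_se_{s\cup*}$ and $f=\sum_se_s$, and put
\[
\EE=f\hat Ae,\qquad\FF=e\hat Af,\qquad C=e\hat Ae .
\]
We have $A=f\hat Af$, and adding a horizontal strand at $*$ embeds $A$ in $C$. This makes $\EE$, $\FF$ and $C$ dg bimodules over $A$.

\subsection{Decompositions of tangles}

An elementary $(m,n)$-tangle consists of an odd piece followed by an even piece. It has the points $[m]$ on the left, a set of points $W$ in the middle, and the points $[n]$ on the right.
\begin{itemize}
\item In a trivial tangle both pieces are straight and $W=[n]$.
\item In an \texttt e-crossing (resp.\ \texttt o-crossing), $W=[n]$, the red strands $i,i+1$ cross in the even (resp.\ odd) piece, and the other piece is straight.
\item In a cup, $m=n+2$ and $W=[n+2]\setminus\{i\}$. The odd piece is straight with its right point $i$ deleted, and the red strands $i,i+1$ join and stop there. The other $n$ red strands continue through the even piece without crossing.
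\item A cap is a cup with left and right, and odd and even, interchanged.
\end{itemize}
A decomposition $\TT$ is a sequence of elementary tangles. Its size $|\TT|$ is the sum of their numbers $(m+n)/2$.

\subsection{Bimodules associated to tangles}\label{ssec:bimod}

A \emph{generator} of $\ct(\TT)$ is a diagram in each piece, such that each point on an interior line is used from exactly one side.

Let $v<w$ be points on an interior line. An \emph{exchange} swaps the ends at $v$ and $w$ of two black strands. It is \emph{allowed} if
\begin{enumerate}
\item each pair of strands in one piece whose order along the line is reversed gains a crossing if the piece is even, and loses one if it is odd; and
\item in case the two black strands lie on the same side of the line, no strand on the other side ends between $v$ and $w$.
\end{enumerate}
Red strands count in both conditions. Let $\partial$ be the sum of $\partial_+$ in the even pieces, its transpose $\partial_-$ in the odd pieces, and all allowed exchanges.

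Attach the piece of $A(P^0)$ to the left of $\TT$. The generators of this longer sequence of pieces, with the differential $\partial$ and with concatenation at the two ends, span the dg bimodule
\[
X(\TT)=A(P^0)\boxtimes\ct(\TT).
\]
This determines the type $\mathit{DA}$ structure, and $[\ct(\TT)\boxtimes-]$ is the map induced by $X(\TT)\dt-$. We abbreviate it to $[\ct]$.

\begin{remark}\label{rem:local}
An exchange alters the adjacent even diagram by concatenating it, along the line, with a diagram that depends only on $v$, $w$ and the odd side. Condition (1) on the even side says that this product is nonzero. So exchanges commute with concatenation on the far side of the even piece. For the same reason, $\EE\boxtimes\ct(\TT)$ and $\FF\boxtimes\ct(\TT)$ are described like $X(\TT)$, with the piece of $\EE$ or $\FF$ attached on the left.
\end{remark}

\subsection{Dictionary}

Our $u_r$ and $\beta$ are the $e_r$ and $f_i$ of \cite{EPV}, and our $Q(\T)$ is their $Q(\T^{rot})$. The allowed exchanges make up their maps $\partial_m$ and $\delta^L$. The formula closing \cite[Subsection 4.2]{EPV} prints $1-q^2$; the factor $1-q^{-2}$ in \eqref{eq:main} is the one in their Theorem~A and their tables.

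\section{Proofs of the main results}

\subsection{A basis for the Grothendieck group}\label{ssec:K0}

\begin{lemma}\label{lem:star}
Let $N$ be a right dg $\hat A$-module.
\begin{enumerate}
\item Naturally in $N$, the complex $Ne_{s\cup*}$ is contractible if $0\in s$, and isomorphic to $Ne_{s\cup0}$ if $0\notin s$. In particular $\EE e_s\simeq0$ in the first case, and $\EE e_s\cong Ae_{s\cup0}$ in the second.
\item Multiplication $Nf\dt_A\EE\to Ne$ is a quasi-isomorphism. In particular $\FF\dt_A\EE\simeq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\in s$, then $e_{s\cup*}$ is the differential of the transposition of $*$ and $0$, so multiplication by that transposition is a contraction. If $0\notin s$, the diagrams moving one strand from $*$ to $0$ and from $0$ to $*$ have no crossings and are mutually inverse. This proves (1). For (2), multiply on the right by $e_s$. By (1), either both sides are acyclic, or the map becomes $Nf\dt_AAe_{s\cup0}\to Ne_{s\cup0}$.
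\end{proof}

\begin{proposition}\label{prop:K0}
The classes $[Ae_s]$ form a basis of $K_0(A)$ over $\Z[q^{\pm1}]$.
\end{proposition}

\begin{proof}
The number of black--red crossings, or \emph{length}, is a third grading on $A$. The length zero part $A_0$ is spanned by the $e_s$ and is a dg quotient of $A$. The Euler characteristics of $e_sA_0\dt_A-$ are functionals dual to the classes $[Ae_s]$, so these classes are independent.

We prove by induction on $n$ that they span, and at the same time construct finitely many compact length-graded modules $\Delta$ such that:
\begin{enumerate}
\item[(i)] their shifts generate $\mathcal D_c(A)$ as a thick subcategory;
\item[(ii)] each $\Hom^*(\Delta_1,\Delta_2)$ lives in degrees $(h,k)$ with $2h\ge k$;
\item[(iii)] each $\Hom^*(\Delta,\Delta)$ lives in lengths $\ge0$ and is $\Ft$ in length $0$.
\end{enumerate}
The classes of such modules span $K_0(A)$. Indeed, they are indecomposable by (iii), and by (i) and (ii) Theorem~\ref{thm:silting} applies to the sums of the objects $\Delta\sh{h,k}$ with $2h-k\in\{0,1\}$.

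For $n=0$ we have $A=\Ft\times\Ft$, and we take its two summands. Now let $P=(a,P')$, and mark the objects belonging to $P'$ with primes. Then $A$ is $\hat A'$ with a red strand inserted between $*$ and $0$, so $e$ and $f$ make sense in $A$. Let $\rho$ be the degree of a crossing with the new red strand. Sorting diagrams by the number of such crossings gives isomorphisms of dg $A'$-bimodules
\[
fAf=A',\qquad fAe=\EE'\sh\rho,\qquad eAf=\FF'\sh\rho,\qquad eAe=A'\oplus(C'/A')\sh{2\rho}.
\]
Consider the $(A,A')$-bimodules
\[
R=Af,\qquad J=Ae,\qquad S=\Cone(Af\dt_{A'}fAe\to Ae),
\]
and use the same letters for their derived tensor functors. All three preserve compact modules, by Lemma~\ref{lem:star}(1). Clearly $fS\simeq0$. A strand that leaves $*$ and returns to it crosses the new red strand twice. So by Lemma~\ref{lem:star}(2), the map defining $eS$ is the projection of $C'\sh{2\rho}$ onto the second summand of $eAe$. Hence
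\[
eS\simeq A'\oplus A'\sh\tau,\qquad\tau=2\rho+(1,0)=\pm(1,2),
\]
where $\tau$ has length $2$. The right adjoints of $R$ and $J$ are multiplication by $f$ and $e$. Therefore
\begin{gather*}
\Hom^*(RY,RZ)=\Hom^*(Y,Z),\qquad\Hom^*(RY,SZ)=0,\\
\Hom^*(SY,SZ)=\Hom^*(JY,SZ)=\Hom^*(Y,Z)\oplus\Hom^*(Y,Z)\sh\tau .
\end{gather*}

Take the modules $S\Delta'$ and $R\Delta'[r]$, with $r$ so large that the finite-dimensional spaces $\Hom^*(S\Delta'_1,R\Delta'_2[r])$ satisfy (ii). The formulas above give the rest of (ii), and (iii). The thick subcategory generated by the shifts of these modules contains $R(\mathcal D_c(A'))$, hence every $J\Delta'$, hence $Af\oplus Ae=A$. This is (i). Finally, their classes lie in $RK_0(A')+JK_0(A')$, which by induction is spanned by the $[Ae_s]$.
\end{proof}

\begin{remark}
The general criterion stated in \cite[Theorem 3.4]{Goo} assumes that every idempotent is closed. This fails in $A(+,-)$ for $e_{\{0,1\}}+x$, where $x$ sends $0\mapsto2$ and $1\mapsto1$.
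\end{remark}

\subsection{The action of a tangle}\label{ssec:action}

\begin{lemma}\label{lem:count}
The functor $X(\TT)\dt-$ preserves compact modules. The coefficient of $\ell_I$ in $[\ct]\ell_J$ is $\sum\chi(x)$, summed over the generators $x$ of $\ct(\TT)$ that occupy $I$ on the left and the complement of $J$ on the right.
\end{lemma}

\begin{proof}
For a generator of $\ct(\TT)$, take the number of black--red crossings in odd pieces minus the number in even pieces. Every allowed exchange lowers this number, because a red strand ends between any two points of a line. The maps $\partial_\pm$ preserve it and lower the Maslov degree. Ordering the generators accordingly gives a finite filtration of $X(\TT)e_t$. It has one subquotient $A(P^0)e_s\sh{\deg x}$ for each generator $x$ occupying $t$ on the right, where $s$ is the set of left points that $x$ leaves empty.
\end{proof}

By the lemma, both sides of \eqref{eq:main} are multiplicative under concatenation. So let $\TT$ be elementary. For $w\in W$ and a point $v$ on the left (resp.\ right) boundary, let $O_0(v,w)$ (resp.\ $O_1(v,w)$) be the product of the $z_a$ over the red strands crossed by a black strand from $v$ to $w$, where $a$ is the sign of the red strand. We view the columns of $O_0$ and $O_1$ as vectors written in the bases $(\ell_v)$. Let $\kappa$ be the contribution to $\chi$ of the last three rows of the degree table; it is the same for all generators.

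For a matrix $O$ whose rows and columns are indexed by integers, put
\[
(\Lambda O)_{I,U}=\det O[I,U],\qquad(O^\sharp)_{U,J}=(-1)^{\sum J^c+\sum U^c}\det O[J^c,U^c],
\]
where non-square minors are zero. Jacobi's identity for complementary minors says that
\begin{equation}\label{eq:jacobi}
O^\sharp=\det O\cdot\Lambda(O^{-1})\qquad\text{for $O$ invertible and indexed by $[n]\times[n]$}.
\end{equation}

\begin{lemma}\label{lem:det}
For every elementary tangle, $[\ct]=\kappa\,\Lambda O_0\circ O_1^\sharp$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:count}, fix the set $U\subseteq W$ of points used from the left. A generator is then a pair of bijections $I\to U$ and $U^c\to J^c$, and its black--black crossings contribute their signs. A crossing with a red strand of sign $a$ contributes $z_a$ in the odd piece and $-z_a$ in the even piece. The number of red strands crossed between $v$ and $w$ has the parity of $v+w$. So the sums over the two bijections are $(\Lambda O_0)_{I,U}$ and $(O_1^\sharp)_{U,J}$.
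\end{proof}

For the straight piece the matrix is
\[
G(v,w)=\prod_{\min(v,w)<r\le\max(v,w)}z_{P_r},
\]
which is Varchenko's matrix \cite{Var} for points on a line. Its columns $g_w$ satisfy $g_0=\ell_F$, by \eqref{eq:ell}, and
\begin{equation}\label{eq:column}
g_w-z_{P_w}g_{w-1}=(1-z_{P_w}^2)\sum_{v\ge w}G(v,w)\ell_v .
\end{equation}
Hence $\det G=\prod_r(1-z_{P_r}^2)$, and the wedge products $g_U$ form a basis of $\Lambda H_P$. For the trivial tangle, $\kappa$ equals $\kappa_P=(-q^{-2})^\nu$, where $\nu$ is the number of minus signs in $P$. Since $1-z_+^2=\delta$ and $1-z_-^2=-q^2\delta$, we get
\begin{equation}\label{eq:detG}
\kappa_P\det G=\delta^n .
\end{equation}
By \eqref{eq:jacobi}, the trivial tangle acts by $\delta^n$, as \eqref{eq:main} requires.

\begin{proposition}
Equation \eqref{eq:main} holds for crossings.
\end{proposition}

\begin{proof}
Take an \texttt e-crossing with left signs $P$, where $(P_i,P_{i+1})=(a,b)$. Then $O_0=G$, and $O_1$ differs from $G$ only in row $i$. Up to a factor common to both matrices, the entries of column $w$ in rows $i-1,i,i+1$ are
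\[
\begin{array}{c|ccc}
&w<i&w=i&w>i\\ \hline
O_0&(1,\ z_a,\ z_az_b)&(z_a,\ 1,\ z_b)&(z_az_b,\ z_b,\ 1)\\
O_1&(1,\ z_b,\ z_az_b)&(z_a,\ z_az_b,\ z_b)&(z_az_b,\ z_a,\ 1).
\end{array}
\]
So $O_0=\gamma O_1$, where
\[
\gamma\ell'_{i-1}=\ell_{i-1}+z_a^{-1}\ell_i,\qquad\gamma\ell'_i=-(z_az_b)^{-1}\ell_i,\qquad\gamma\ell'_{i+1}=\ell_{i+1}+z_b^{-1}\ell_i,
\]
and $\gamma\ell'_v=\ell_v$ otherwise. Substituting \eqref{eq:ell} and using $a(q^b-q^{-b})=b(q^a-q^{-a})$ shows that $\beta$ and $\gamma$ agree on $\ell'_1,\dots,\ell'_n$. Both send $\ell'_F$ to $\ell_F$: for $\gamma$ this is column $0$ of $O_0=\gamma O_1$, and for $\beta$ it holds because $Q$ commutes with $F$. Thus $\gamma=\beta$.

Now $\det O_1=-z_az_b\det G$, while $\kappa$ is $-z_a^{-1}\kappa_P$ if $a=b$ and $\kappa_P$ otherwise. By \eqref{eq:jacobi} and \eqref{eq:detG},
\[
[\ct]=\kappa\det O_1\cdot\Lambda(O_0O_1^{-1})=\delta^n\sigma\Lambda\beta .
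\]
For the inverse \texttt o-crossing, $O_0$ and $O_1$ trade places and $\kappa=\sigma^{-1}\kappa_P$. This gives $\delta^n\sigma^{-1}\Lambda\beta^{-1}$.
\end{proof}

\begin{proposition}
Equation \eqref{eq:main} holds for cups and caps.
\end{proposition}

\begin{proof}
Let $P$, of length $n$, be the shorter sign sequence. Bars refer to the longer one, which has $(a,-a)$ in positions $i,i+1$. We must show that $[\ct]$ is $q\delta^{n+1}Q$ for the cup and $q^{-1}\delta^{n+1}Q$ for the cap.

Define $\iota u_r=-\bar u_r$ for $r<i$, and $\iota u_r=\bar u_{r+2}$ for $r\ge i$. Let $\pi$ be the left inverse of $\iota$ that kills $\bar u_i$ and $\bar u_{i+1}$. Let $\varphi$ be the functional with $\varphi\iota=0$, $\varphi(\bar u_i)=q^a$ and $\varphi(\bar u_{i+1})=a$. Both $\pi$ and $\varphi$ kill $\bar\ell_i$, and the definitions in Subsection~\ref{ssec:rep} read
\[
Q(\mathrm{cup})=q^{-1}\,\bar\ell_i\wedge\Lambda\iota,\qquad Q(\mathrm{cap})=q\,\Lambda\pi\circ(\varphi\lrcorner).
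\]
For $w\in W$ put $(\ul w,\epsilon_w)=(w,-1)$ if $w<i$, and $(w-2,1)$ if $w>i$. We claim that
\begin{equation}\label{eq:key}
\bar g_w\equiv\epsilon_w\,\iota g_{\ul w}\pmod{\bar\ell_i},\qquad\bar g_{i-1}+\bar g_{i+1}=-q\delta\,\bar\ell_i,\qquad\varphi(\bar g_i)=-q\delta .
\end{equation}

Since $z_+z_-=-1$, we have $\bar G(v,w)=\epsilon_v\epsilon_wG(\ul v,\ul w)$ for $v,w\in W$. Together with $z_++z_-=-q\delta$, this gives the second formula. It also gives the first, with $\iota$ replaced by the map $\iota'\ell_v=\sum_{\ul w=v}\epsilon_w\bar\ell_w$. So we need $\iota\equiv\iota'$ modulo $\bar\ell_i$. On $\ell_1,\dots,\ell_n$ this follows from \eqref{eq:ell}; the only case that is not an equality is $\iota\ell_{i-1}=\bar\ell_{i+1}-\bar\ell_{i-1}-z_a\bar\ell_i$. Since the cup commutes with $F$, we have $\bar\ell_i\wedge\iota\ell_F=\bar\ell_F\wedge\bar\ell_i$, so also $\iota\ell_F\equiv-\bar g_0\equiv\iota'\ell_F$. This proves the first formula, which implies
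\begin{equation}\label{eq:phipi}
\varphi(\bar g_w)=0,\qquad\pi\bar g_w=\epsilon_wg_{\ul w}\qquad(w\in W).
\end{equation}
Applying $\varphi$ to \eqref{eq:column} now gives $\varphi(\bar g_i)=(1-z_a^2)z_{-a}\varphi(\bar\ell_{i+1})=z_{-a}+z_a$, the third formula.

\emph{The cup.} Here $\kappa=-q^{-1}\kappa_P$, and $O_0$ and $O_1$ have columns $\bar g_w$ and $g_{\ul w}$ respectively. Thus $O_1$ is $G$ with column $i-1$ repeated. A signed minor of $O_1$ vanishes if it uses both copies, and otherwise equals the corresponding signed minor of $G$. Given $U\subseteq[n]$, put $U_-=\{v\in U:v<i\}$ and $U_+=\{v+2:v\in U,\ v\ge i\}$. By \eqref{eq:jacobi} for $G$, and then \eqref{eq:key},
\begin{align*}
[\ct]g_U&=\kappa\det G\cdot\bar g_{U_-}\wedge(\bar g_{i-1}+\bar g_{i+1})\wedge\bar g_{U_+}\\
&=\delta^{n+1}\,\bar g_{U_-}\wedge\bar\ell_i\wedge\bar g_{U_+}
=\delta^{n+1}\,\bar\ell_i\wedge\Lambda\iota(g_U)=q\delta^{n+1}Q(\mathrm{cup})g_U .
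\end{align*}

\emph{The cap.} Here $\kappa=q^{-1}\kappa_P$ and the two matrices trade places. Thus $O_1$ is $\bar G$ without column $i$, and $(O_1^\sharp)_{U,J}=(\bar G^\sharp)_{U\cup i,J}$. By \eqref{eq:jacobi} for $\bar G$ and by \eqref{eq:phipi}, both $[\ct]$ and $Q(\mathrm{cap})$ kill $\bar g_U$ if $i\notin U$. If $i\in U$, both send $\bar g_U$ to a multiple of $\bigwedge_{w\in U\setminus i}g_{\ul w}$. The multiples are $\kappa\det\bar G=-q\delta^{n+2}$ and $q\varphi(\bar g_i)=-q^2\delta$, whose ratio is $q^{-1}\delta^{n+1}$.
\end{proof}

Theorem~A is now proved.

\subsection{One extra point: $\EE$ and $\FF$}\label{ssec:EF}

For $i\in s$, let $y_{i,s}\in\FF e_s$ be the diagram that sends $*$ to $i$ and fixes $s\setminus i$. All of its crossings involve the strand from $*$. So the products $xy_{i,s}$, with $x$ a diagram in $Ae_{s\setminus i}$, are nonzero and run once through the diagrams of $\FF$. Moreover $\partial y_{i,s}$ involves only the $y_{j,s}$ with $j<i$. Thus $\FF e_s$ has a finite filtration with subquotients $Ae_{s\setminus i}\sh{\deg y_{i,s}}$, and $-\otimes_A\FF$ computes $-\dt_A\FF$.

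\begin{proposition}
The bimodules $\EE$ and $\FF$ act on $K_0(A)$ as $E$ and $F$, their derived squares vanish, and they fit in the triangle of Theorem~B.
\end{proposition}

\begin{proof}
We have $\chi(y_{i,s})=(-1)^{\#\{v\notin s\,:\,v<i\}}c_i$, so $[\FF]$ is multiplication by $\sum c_i\ell_i=\ell_F$. By Lemma~\ref{lem:star}(1), $[\EE]$ sends $\ell_0\wedge\ell_I$ to $\ell_I$ and kills $\ell_I$ when $0\notin I$, as does $E$. Applying that statement twice gives $\EE\dt_A\EE\simeq0$, and its mirror image gives $\FF\dt_A\FF\simeq0$.

Define $\mu:\EE\otimes_A\FF\to C/A$ as follows. Join $x\in\EE$ to $y\in\FF$ along the points of $[n]$. Prolong the $*$ strand of $x$ to the bottom right, and that of $y$ to the bottom left, so that they cross once. This is a bimodule map of degree $(1,0)$. It is a chain map, because resolving the new crossing gives an element of $A$. It takes the basis elements $x\otimes y_{i,s}$ bijectively to the diagrams of $C$ that do not fix $*$. We obtain an exact sequence
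\[
0\to A\to C\to(\EE\otimes_A\FF)[1]\to0,
\]
and $C\simeq\FF\dt_A\EE$ by Lemma~\ref{lem:star}(2).
\end{proof}

It remains to commute $\EE$ and $\FF$ past a tangle. Let $L_0,\dots,L_{2N+1}$ be the vertical lines bounding the pieces of $X(\TT)$, and add a point $*$ at the bottom of one line $L_r$. Define generators as in Subsection~\ref{ssec:bimod}, and let $D$ be the sum of $\partial_+$, $\partial_-$ and all allowed exchanges, including those that involve $*$.

As in \cite{PV}, $D$ counts rectangles. Represent a piece by the square $L_{j-1}\times L_j$, and each black or red strand by the pair of its ends. For an interior line $L$, form an oriented circle that runs down the neighboring line on the even side and then up the neighboring line on the odd side, the two being joined by a bottom and a top \emph{seam}. The product of $L$ with this circle is an annulus containing the two adjacent squares. Glue these annuli along the squares.

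Suppose that the black strands at points $v<w$ of $L$ have far ends $x(v)$ and $x(w)$. Swapping them corresponds to the rectangle $[v,w]\times[x(v),x(w)]$, whose \emph{initial} corners are the old strands and whose \emph{terminal} corners are the new ones. Call it \emph{empty} if its interior contains no strand. The empty rectangles inside a square are the terms of $\partial_\pm$, each counted once. Those crossing one seam are the allowed exchanges between opposite sides of $L$. Those crossing both seams are the allowed exchanges within one side.

\begin{lemma}\label{lem:square}
If $L_r$ is interior, then $D^2=\id$; otherwise $D^2=0$. More precisely, the terms of $D^2$ cancel in pairs covering the same region, except for one term $x\mapsto x$ covering the band between $*$ and $0$ when $L_r$ is interior.
\end{lemma}

\begin{proof}
This is the argument for grid diagrams \cite[Section 2]{MOST}. Consider successive empty rectangles $R_1,R_2$, and count the terminal corners of $R_1$ that are initial corners of $R_2$.

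If there are none, the rectangles can be applied in the other order. Indeed, if an initial corner of $R_1$ were inside $R_2$, then $R_2$ would contain a terminal corner of $R_1$, or $R_1$ an initial corner of $R_2$. Symmetrically, no terminal corner of $R_2$ is inside $R_1$.

If there is one, the rectangles abut along edges of different lengths and form an L-shaped hexagon. Cutting from its reflex corner in the other direction gives the cancelling term. One new rectangle is part of the longer old one. The other is the shorter one extended across the longer. It cannot overlap itself, since the longer one is empty. It lies in a single annulus: if the common edge crosses a seam, then the edges of $R_1$ and $R_2$ perpendicular to it do not.

If there are two, then $R_1\cup R_2$ is a band in an annulus with no strand in its interior. The only such band lies between $*$ and $0$, and it occurs once for each generator.
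\end{proof}

\begin{proposition}
The bimodules $\EE$ and $\FF$ commute with $\ct(\TT)$ as stated in Theorem~B.
\end{proposition}

\begin{proof}
Let $Y_r^\leftarrow$ and $Y_r^\rightarrow$ be spanned by the generators in which $*\in L_r$ is joined to $L_{r-1}$ and to $L_{r+1}$, respectively. Give them the differential $d$ obtained from $D$ by omitting the exchanges along $L_r$ that involve $*$. Then
\[
\FF\boxtimes\ct(\TT)=Y_0^\rightarrow,\quad\EE\boxtimes\ct(\TT)=Y_1^\leftarrow,\quad X(\TT)\dt\FF\simeq Y_{2N}^\rightarrow,\quad X(\TT)\dt\EE\simeq Y_{2N+1}^\leftarrow .
\]
The first two are Remark~\ref{rem:local}. The third is concatenation, which is bijective because the last diagram of a generator factors uniquely as $xy_{i,s}$. The fourth is Lemma~\ref{lem:star}(2). So it suffices to show that
\[
Y_{r-1}^\rightarrow\cong Y_{r+1}^\leftarrow\qquad\text{and}\qquad Y_r^\leftarrow\simeq Y_r^\rightarrow\qquad(1\le r\le2N).
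\]

For the isomorphism, slide $*$ across the bottom seam in the annulus of $L_r$. Cyclic orders are unchanged, so the rectangles in that annulus correspond. No other rectangle counted by $d$ meets the strand at $*$. That strand does not affect the algebra actions either.

For the equivalence, write $D=d+\theta+\eta$ on $Y_r^\leftarrow\oplus Y_r^\rightarrow$, according to whether a rectangle crosses zero, one or two seams within the band between $*$ and $0$. Sorting the terms in Lemma~\ref{lem:square} by this number gives
\[
d^2=0,\qquad d\theta+\theta d=0,\qquad\theta^2+d\eta+\eta d=\id .
\]
The maps $\theta$ and $\eta$ commute with the algebra actions, by Remark~\ref{rem:local}. Since $\theta$ interchanges the two summands and $\eta$ preserves them, $\theta$ is a homotopy equivalence between them.

Finally we check degrees. The slide, and each term of $\theta$, involves a point $w\ne*$ of $L_r$ and the strands ending below $w$ and above $*$. It adds one crossing with each such strand on the even side and removes one with each on the odd side, or the reverse. In the first case the degree table gives $(1,0)$ for each point, and a total of $(-1,0)$ for the red ends in each gap, whether they belong to a through strand, a cup or a cap. There are equally many of these points and gaps, so both maps have degree zero.
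\end{proof}

With this, Theorem~B is proved.

\end{document}
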